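\documentclass[aps,prl,reprint]{revtex4-2}
\usepackage{amsmath,amssymb,booktabs}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\E}{\mathbb E}

\begin{document}

\title{Wigner-positive states can undercut the vacuum entropy by $10^{-2}$\\ but cannot approach the purity bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The vacuum was recently shown not to minimize the Shannon entropy of non-negative Wigner functions. The reported single-mode violations are at most of order $10^{-3}$, whereas the known universal lower bound, $\ln(2\pi)$, lies $0.307$ below the vacuum value. We improve both sides. An explicit, nearly pure state on the half-line is Wigner-positive and has entropy below $1+\ln\pi-1/100$. Conversely, every single-mode Wigner-positive state has entropy above $\ln(2\pi)+1/14$, so the known bound is not optimal. This follows from an uncertainty principle for two copies of the state. We also strengthen the purity bound for any number of modes and all R\'enyi orders below two. All proofs are analytical.
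\end{abstract}

\maketitle

\emph{Introduction.---}With $\hbar=1$, a single-mode state $\rho$ has the Wigner function
\begin{equation}
W_\rho(x,p)=\frac1\pi\int e^{-2ipy}\langle x+y|\rho|x-y\rangle\dd y .
\end{equation}
The state is \emph{Wigner-positive} if $W_\rho\ge0$. In that case $W_\rho$ is a probability density, and its spread is measured by the \emph{Wigner entropy} $h(W_\rho)=-\int W_\rho\ln W_\rho\dd x\dd p$. The optimal uncertainty relation for this quantity is set by
\begin{equation}
h_*=\inf\{h(W_\rho):\ W_\rho\ge0\}.
\end{equation}

It was conjectured that $h_*$ equals the vacuum entropy $1+\ln\pi$~\cite{hertz,vc21}. The vacuum bound does hold for passive states~\cite{vc21}, for beam-splitter states~\cite{vc25}, and for states of purity at most $2/e$~\cite{qg}. The general statement was refuted by Van Herstraeten, Cerf and Chabaud~\cite{vcc}, by He~\cite{he}, and by Liu and Qiao~\cite{lq}. These authors perturb the vacuum by a weak Fock coherence and remove the resulting negativity by mixing. He also determines the largest possible deficit, up to constants, as the energy tends to zero. The violations are small. They reach about $4\times10^{-5}$ in the two-level family of Ref.~\cite{vcc}, and at most the order $10^{-3}$ in the numerical search reported there. We know of no larger single-mode value.

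In the other direction, Jensen's inequality and Moyal's identity give the \emph{purity bound}
\begin{equation}
h(W_\rho)\ge\ln(2\pi)-\ln\mu,\qquad \mu=\Tr\rho^2,
\label{purity}
\end{equation}
and hence $h_*\ge\ln(2\pi)$~\cite{dp,qg,vcc}. To our knowledge this constant has not been improved. Locating $h_*$ between $\ln(2\pi)$ and $1+\ln\pi$ is posed as an open problem in Ref.~\cite{vcc}.

\medskip
\emph{Results.---}We move both ends of this interval. First, we construct a Wigner-positive state $\rho_\star$ of finite energy with
\begin{equation}
h(W_{\rho_\star})<1+\ln\pi-\frac1{100}.
\label{upper}
\end{equation}
Second, we prove that \emph{every} single-mode Wigner-positive state, whatever its energy or rank, obeys
\begin{equation}
h(W_\rho)\ge\ln(2\pi)+\frac3{11}\Big(\ln\frac43-\frac1{42}\Big).
\label{lower}
\end{equation}
The added constant exceeds $1/14$. Together, these results give
\begin{equation}
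1.909<h_*<2.135 .
\end{equation}
Third, we sharpen Eq.~\eqref{purity} at every purity and for every number of modes; see Eq.~\eqref{renyi}. Table~\ref{tab} compares these statements with earlier ones. Appendix~\ref{A} lists the standard facts we use.

\begin{table}[b]
\begin{tabular}{@{}lll@{}}
\toprule
Single-mode quantity & Earlier & This work\\
\midrule
Largest violation found & $\lesssim10^{-3}$~\cite{vcc} & $>10^{-2}$\\
Lower bound on $h_*$ & $\ln2\pi$~\cite{dp} & $\ln2\pi+\frac1{14}$\\
Purity excluding a violation & $\le2/e\simeq0.736$~\cite{qg} & $\le0.744$\\
\bottomrule
\end{tabular}
\caption{Bounds on the Wigner entropy.}
\label{tab}
\end{table}

\medskip
\emph{A counterexample on the half-line.---}We keep the strategy of Refs.~\cite{vcc,he,lq}, which is to repair a slightly Wigner-negative pure state by mixing. We change both the pure state and the repair. For an integer $b\ge14$, let
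\begin{equation}
\langle x_1|\rho_b|x_2\rangle=\frac{(x_1x_2)^{14}e^{-\frac{x_1+x_2}2}}{28!}
\left[\frac{4x_1x_2}{(x_1+x_2)^2}\right]^{b-14}
\label{rhob}
\end{equation}
for $x_1,x_2>0$, and let the kernel vanish otherwise. The state $\rho_{14}$ is pure, and its wave function $\propto x^{14}e^{-x/2}$ is an affine coherent state~\cite{ak}. All the $\rho_b$ share the position density $P(x)=x^{28}e^{-x}/28!$, and their Wigner functions factorize:
\begin{equation}
\begin{aligned}
W_{\rho_b}(x,p)&=2xP(x)\,f_b(2xp),\\
f_b(s)&=\frac1{2\pi}\int_{-1}^1(1-v^2)^be^{-isv}\dd v .
\end{aligned}
\label{factor}
\end{equation}
Wigner positivity of a mixture of these states is therefore a question about Bessel functions of the single variable $s=2xp$. We take
\begin{equation}
\begin{gathered}
\rho_\star=(1-q)\rho_{14}+\sum_{k\ge0}q_k\,\rho_{b_k},\\
b_k=60\cdot4^k,\qquad q_k=\frac{256^{-k}}{750},\qquad q=\sum_{k\ge0}q_k .
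\end{gathered}
\label{star}
\end{equation}
The term $k=0$ fills the first negative lobes of $f_{14}$. Each further term covers the next octave in $s$. Appendix~\ref{B} proves that $W_{\rho_\star}\ge0$ and establishes Eq.~\eqref{upper}.

\medskip
\emph{Physical interpretation.---}Under $W_{\rho_\star}$, the variables $x$ and $s$ are independent. If $\sigma^2$ is the variance of $s$, the momentum at position $x$ has variance $\sigma^2/(4x^2)$. The state is thus squeezed by an amount that depends on position. Heisenberg's relation constrains the arithmetic mean of this conditional variance, while the entropy involves only its geometric mean. With $N=29$, we find
\begin{equation}
h(W_{\rho_\star})\le1+\ln\pi+\frac12\ln\frac{\sigma^2}N+\frac1{6N}-D,
\label{balance}
\end{equation}
where $D\ge0$ is the relative entropy of $s$ with respect to the centered Gaussian of variance $\sigma^2$. Without the repair we would have $\sigma^2=N-1$, a gain of about $1/(3N)$. The negativity of $f_{14}$ starts more than $3.6$ standard deviations from the center, and the repair leaves $P$ unchanged, so most of this gain survives.

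\medskip
\emph{A universal lower bound.---}Put $w=2\pi W_\rho$. An entropy near $\ln(2\pi)$ requires a purity near one and a nearly flat Wigner function, with $w\simeq1$ on most of its mass. These two requirements conflict. To see why, consider
\begin{equation}
G_z(v)=w(z+v)\,w(z-v),\qquad z,v\in\mathbb R^2 .
\end{equation}
For a pure state, $G_z$ is its own symplectic Fourier transform. Identities of this type were used by Janssen and by Jaming to study the supports of Wigner functions~\cite{janssen,jaming}. The case $v=0$ is the interference formula applied in Ref.~\cite{vc25}. For a mixed state, we show that the identity holds up to an $L^2$ error of at most $1-\mu$.

If $w$ were flat and $\rho$ pure, $G_z$ would be an indicator function equal to its own Fourier transform. The sharp Hausdorff--Young inequality~\cite{beckner} excludes this with a definite margin. Draw two independent points from $W_\rho$ and condition on their midpoint $z$. Up to errors controlled by $1-\mu$, the product of the two values of $w$ then has mean at most $\frac34w(z)^2$. Appendix~\ref{C} turns this factor $\frac34$ into Eq.~\eqref{lower}.

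\medskip
\emph{Wigner--R\'enyi entropy and many modes.---}Let $h_\alpha(W)=(1-\alpha)^{-1}\ln\int W^\alpha$, with $h_1=h$. A second argument shows that the Wigner function must be low in the tails of any one quadrature. For every $n$-mode Wigner-positive state and $1\le\alpha<2$, it gives
\begin{equation}
h_\alpha(W_\rho)\ge n\ln(2\pi)-\ln\mu+\frac{2-\alpha}{24(1+\alpha)}\,\mu^2 .
\label{renyi}
\end{equation}
The proof is in Appendix~\ref{D}. The right-hand side decreases with $\mu$, and $h_\alpha\ge h$ for $\alpha<1$. Hence $n\ln(2\pi)$, which is the exact minimum at $\alpha=2$, is not the infimum for any $n$ and any $0<\alpha<2$. For $n=\alpha=1$, Eq.~\eqref{renyi} also excludes sub-vacuum entropy whenever $\mu\le0.744$.

\medskip
\emph{Discussion and outlook.---}The largest possible violation of the vacuum bound in one mode is now known to lie between $0.01$ and $0.235$. Tensor powers of $\rho_\star$ give a violation above $n/100$ in $n$ modes.

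We have not determined $h_*$, nor whether it is attained, and we do not expect either of our constants to be sharp. The lower bound uses an inequality saturated by Gaussians together with one saturated by flat functions, which leaves room for improvement. In many modes, the correction in Eq.~\eqref{renyi} does not grow with $n$. Whether the entropy per mode stays away from $\ln(2\pi)$ remains open.

\onecolumngrid
\appendix
\setcounter{secnumdepth}{2}
\bigskip
\begin{center}{\Large Appendices}\end{center}

Appendix~\ref{A} sets the notation. Appendices~\ref{B}, \ref{C} and \ref{D} prove Eqs.~\eqref{upper}, \eqref{lower} and \eqref{renyi}, and can be read independently of one another.

\section{Preliminary material}
\label{A}

\subsection{Conventions}

Write $z=(x,p)$ and $\dd\lambda=\dd x\dd p/(2\pi)$. Let $\Pi_z$ be the parity operator centered at $z$. A trace-class operator $A$ has the Weyl symbol
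\[
w_A(z)=2\pi W_A(z)=2\Tr(A\Pi_z).
\]
For $n$ modes we use the product measure and $w_A=(2\pi)^nW_A$. Moyal's identity reads $\int|w_A|^2\dd\lambda=\Tr A^\dagger A$. For a single-mode Wigner-positive state, $w=w_\rho$ satisfies
\begin{equation}
0\le w\le2,\qquad\int w\dd\lambda=1,\qquad\int w^2\dd\lambda=\mu,\qquad
h(W_\rho)-\ln(2\pi)=-\int w\ln w\dd\lambda .
\label{basic}
\end{equation}
Since $w$ is bounded, the entropy is well defined, possibly with value $+\infty$. We write $[t]_+=\max(t,0)$.

\subsection{The Hausdorff--Young inequality}

Let $z\wedge z'=xp'-px'$, and define
\[
\widehat G(v)=4\int G(v')\,e^{4i\,v\wedge v'}\dd\lambda(v').
\]
Norms and inner products of functions of $v$ refer to the measure $4\dd\lambda$. Up to a scaling and a rotation, this is the standard unitary Fourier transform on $\mathbb R^2$. Beckner's theorem~\cite{beckner} in two dimensions states that $\|\widehat G\|_{r'}\le r^{1/r}r'^{-1/r'}\|G\|_r$ for $1<r\le2$ and $1/r+1/r'=1$. We use the case
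\begin{equation}
\|\widehat G\|_3\le(3/4)^{1/3}\|G\|_{3/2}.
\label{HY}
\end{equation}

\subsection{Bessel and gamma functions}

Put $\nu=b+\frac12$. Poisson's integral gives $f_b=c_b\Lambda_b$, where
\[
\Lambda_b(s)=\Gamma(\nu+1)\Big(\frac2s\Big)^\nu J_\nu(s),\qquad
c_b=f_b(0)=\frac{\Gamma(b+1)}{2\sqrt\pi\,\Gamma(b+\frac32)} .
\]
The constant $c_b$ decreases with $b$. Log-convexity of $\Gamma$ gives $b+\frac12\le\Gamma(b+\frac32)^2/\Gamma(b+1)^2\le b+1$, so
\begin{equation}
\frac{c_{14}}{c_{b_k}}\le\sqrt{\frac{b_k+1}{14.5}}<2.052\cdot2^k .
\label{cratio}
\end{equation}

We use the following classical facts~\cite[Secs.~13.42, 15.3, 15.41, 15.51]{watson}. For $s>0$ one has $|J_\nu(s)|\le1$. The positive zeros $j_i$ of $J_\nu$ exceed $\sqrt{\nu(\nu+2)}$, and
\[
\Lambda_b(s)=\prod_i\Big(1-\frac{s^2}{j_i^2}\Big),\qquad
\sum_ij_i^{-2}=\frac1{4(\nu+1)},\qquad
\sum_ij_i^{-4}=\frac1{16(\nu+1)^2(\nu+2)} .
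\]
Since $\ln(1-t)\ge-t-t^2$ on $[0,\frac12]$, it follows that
\begin{equation}
\Lambda_b(s)\ge\exp\Big(-y-\frac{y^2}{b+5/2}\Big),\qquad y=\frac{s^2}{4b+6},
\qquad\text{for }|s|\le\frac b{\sqrt2}.
\label{core}
\end{equation}

Finally, with $\psi=\Gamma'/\Gamma$, Stirling's series gives~\cite{as}
\begin{equation}
\ln\Gamma(N)\le\Big(N-\frac12\Big)\ln N-N+\frac12\ln(2\pi)+\frac1{12N},\qquad
\psi(N)\ge\ln N-\frac1{2N}-\frac1{12N^2}.
\label{stirling}
\end{equation}

\section{The counterexample on the half-line}
\label{B}

\subsection{The states}

For $a=b-14>0$, we have
\[
(x_1+x_2)^{-2a}=\frac1{\Gamma(2a)}\int_0^\infty t^{2a-1}e^{-tx_1}e^{-tx_2}\dd t .
\]
Thus the kernel~\eqref{rhob} is a positive combination of projectors onto the functions $x^be^{-(t+1/2)x}$. Its diagonal is $P$, so $\rho_b$ is a density operator, and so is $\rho_\star$.

At $x_{1,2}=x(1\pm v)$, the kernel equals $P(x)[1-v^2]_+^b$. This proves Eq.~\eqref{factor}. The Wigner function of $\rho_\star$ therefore vanishes for $x\le0$ and equals $2xP(x)f(2xp)$ for $x>0$, where
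\[
f=(1-q)f_{14}+\sum_{k\ge0}q_kf_{b_k}.
\]
Since $f$ is even, it suffices to prove $f(s)\ge0$ for $s\ge0$.

\subsection{Wigner positivity for $s\le40$}

On this interval every $f_{b_k}$ is positive, by Eq.~\eqref{core}. We show that $q_0f_{60}$ alone covers the negative part of $f_{14}$.

Let $Y_l(s)=\sqrt{\pi s/2}\,J_{l+1/2}(s)$ and $Y=Y_{14}$. Then
\[
\Lambda_{14}(s)=29!!\,s^{-15}Y(s),\qquad Y''+QY=0,\qquad Q(s)=1-\frac{210}{s^2}.
\]
The first positive zero $j$ of $Y$ satisfies~\cite[Table 10.6]{as}
\begin{equation}
19.447<j<19.448,\qquad|Y'(j)|<0.821 .
\label{zero}
\end{equation}
These values can be checked directly. Start from $Y_{-1}=\cos s$ and $Y_0=\sin s$, and apply $Y_{l+1}=(2l+1)Y_l/s-Y_{l-1}$. At $s=19.4477$ this gives $Y_{13}\simeq-0.8205$ and $|Y_{14}|<10^{-4}$, and one has $Y'=Y_{13}-14Y/s$. There is no earlier zero: all zeros exceed $15.4$, and below $19.45$ they are more than $4.6$ apart because $Q<0.45$ there.

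For $s\ge j$, the function $Q$ is increasing and $\frac49\le Q<1$. Hence $Y^2+Y'^2/Q$ is non-increasing, and $|Y|\le\frac32|Y'(j)|$. The next zero lies beyond $j+\pi$. On $[j,j+\frac{3\pi}4]$, Sturm comparison with $Y''+\frac49Y=0$ therefore gives $|Y(s)|\le\frac32|Y'(j)|\sin\frac23(s-j)$. With $d=s-19.44$, these two bounds imply
\begin{equation}
|Y(s)|\le1.232\,\sin\min\Big(\frac{2d}3,\frac\pi2\Big)\qquad(s\ge j).
\label{lobe}
\end{equation}

By Eq.~\eqref{core}, for $j\le s\le40$,
\[
\frac{|\Lambda_{14}(s)|}{\Lambda_{60}(s)}\le|Y(s)|\,e^{\ell(s)},\qquad
\ell(s)=\ln29!!-15\ln s+\frac{s^2}{246}+\frac1{62.5}\Big(\frac{s^2}{246}\Big)^2 .
\]
The function $\ell$ is convex. From $\ln29!!=36.36175\ldots$ we get
\[
\ell(19.44)<-6.574,\qquad\ell(21.8)<-7.875,\qquad\ell(40)<-11 .
\]
Thus $\ell(s)\le-6.574-0.55\min(d,2.36)$ on $[19.44,40]$.

The maximum of $e^{-0.55d}\sin(2d/3)$ over $d\ge0$ occurs at $\tan(2d/3)=40/33$ and is less than $0.373$. For $d\ge3\pi/4$, the factor $e^{-0.55\min(d,2.36)}$ is less than $0.28$. Equations~\eqref{cratio} and~\eqref{lobe} now give
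\[
\frac{|f_{14}(s)|}{f_{60}(s)}\le2.052\times1.232\times0.373\times e^{-6.574}<1.32\times10^{-3}<q_0
\qquad(j\le s\le40).
\]
Since $f_{14}\ge0$ on $[0,j]$, we conclude that $f>0$ on $[0,40]$.

\subsection{Wigner positivity for $s\ge40$}

We first bound all negative contributions together. The function $\Lambda_b$ can be negative only for $s>\nu$. There, $|J_\nu|\le1$ and $\nu\ge14.5$ give
\[
\Lambda_b(s)\ge-A(\nu)\,s^{-14.5},\qquad A(\nu)=\Gamma(\nu+1)(2/\nu)^\nu\nu^{14.5}.
\]
We have $A(14.5)=29!!\sqrt{\pi/2}<7.8\times10^{15}$. By Eq.~\eqref{stirling},
\[
A(\nu)\le\sqrt{2\pi}\,e^{1/(12\nu)}\nu^{15}(2/e)^\nu .
\]
This bound decreases for $\nu\ge49$ and is below $1.2\times10^{19}$ at $\nu=60.5$. Since $q<1.34\times10^{-3}$ and $c_b\le c_{14}$, the negative terms of $f(s)$ have total size at most
\begin{equation}
2.5\times10^{16}\,c_{14}\,s^{-14.5}.
\label{neg}
\end{equation}

Now write $s=2^k\tau$ with $k\ge1$ and $20\le\tau\le40$. Equation~\eqref{core} applies to $b_k$, with $y\le\tau^2/240$ and $y/(b_k+\frac52)<0.028$. It gives $\Lambda_{b_k}(s)\ge e^{-\tau^2/230}$. By Eq.~\eqref{cratio},
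\[
q_kf_{b_k}(s)\ge\frac{2^{-9k}}{1539}\,c_{14}\,e^{-\tau^2/230}.
\]
The ratio of~\eqref{neg} to this positive term is at most
\[
2.5\times10^{16}\times1539\times2^{-5.5k}\,\tau^{-14.5}e^{\tau^2/230}.
\]
This decreases in $k$ and in $\tau\in[20,40]$. At $k=1$ and $\tau=20$, its logarithm is less than $37.76+7.34-3.81-43.43+1.74<0$. Hence $f>0$ everywhere, and $\rho_\star$ is Wigner-positive.

\subsection{Wigner entropy}

Let a bar denote the average over $b$ with the weights of Eq.~\eqref{star}. The density $f$ has characteristic function $\overline{[1-v^2]_+^b}$, which is four times differentiable because $\sum_kq_kb_k^2<\infty$. Therefore $\sigma^2=\E s^2=2\bar b$ and $\E s^4=12\,\overline{b(b-1)}$. In particular, $x$ and $p=s/(2x)$ have finite variance, so the energy is finite. Summing the geometric series gives
\[
14+\frac{46}{750}\le\bar b\le14+\frac{46}{750}+\frac{60}{750\cdot63},\qquad
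\overline{b(b-1)}\le182+\frac{3358}{750}+\frac{3600}{750\cdot15}<186.8 .
\]
Thus $14.061<\bar b<14.063$, and
\begin{equation}
\sigma^2<28.126,\qquad\kappa:=\frac{\E s^4}{\sigma^4}-3<-0.165 .
\label{moments}
\end{equation}

The factorized form of $W_{\rho_\star}$ gives $h(W_{\rho_\star})=h(P)-\E\ln(2x)+h(f)$. The density $P$ is a gamma density of shape $N=29$, so Eq.~\eqref{stirling} yields
\[
h(P)-\E\ln x=N+\ln\Gamma(N)-N\psi(N)\le\frac12\ln\frac{2\pi e}N+\frac1{6N}.
\]
Together with $h(f)=\frac12\ln(2\pi e\sigma^2)-D$, this proves Eq.~\eqref{balance}.

It remains to bound $D$. Let $H=\xi^4-6\xi^2+3$ with $\xi=s/\sigma$, so that $H\ge-6$. Under $f$, the mean of $H$ is $\kappa$. Under the centered Gaussian $\gamma$ of variance $\sigma^2$, it has mean $0$ and second moment $24$. For $\theta>0$ and $t\ge-6\theta$, Taylor's theorem gives $e^{-t}\le1-t+\frac12e^{6\theta}t^2$. The Gibbs variational inequality then implies
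\[
D\ge-\theta\kappa-\ln\E_\gamma e^{-\theta H}\ge-\theta\kappa-12\,\theta^2e^{6\theta}.
\]
At $\theta=1/150$, Eq.~\eqref{moments} gives $D>0.00054$. Finally,
\[
h(W_{\rho_\star})-(1+\ln\pi)<\frac12\ln\frac{28.126}{29}+\frac1{174}-0.00054
<-0.01530+0.00575-0.00054<-0.01 .
\]
This is Eq.~\eqref{upper}.

\section{The single-mode lower bound}
\label{C}

Let $\rho$ be Wigner-positive, and set $\delta=h(W_\rho)-\ln(2\pi)$ and $\epsilon=1-\mu$. We may assume $\delta<\infty$. If $\epsilon>\frac1{12}$, then Eq.~\eqref{purity} gives $\delta>\frac1{12}$, which is stronger than Eq.~\eqref{lower}. We therefore also assume $\epsilon\le\frac1{12}$.

\subsection{Two copies of the state}

The substitution $z_{1,2}=z\pm v$ has Jacobian $4$. Hence
\[
g(z):=\|G_z\|_1=\widehat G_z(0)
\]
is the density, with respect to $\lambda$, of the midpoint of two independent samples from $W_\rho$. The second equality uses $w\ge0$. We have $\int g\dd\lambda=1$, and $g\le4$ by the Cauchy--Schwarz inequality. We claim that
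\begin{equation}
\int\|G_z-\widehat G_z\|_2^2\dd\lambda(z)\le\epsilon^2,\qquad
\int(g-w^2)^2\dd\lambda\le2\epsilon^2 .
\label{defects}
\end{equation}

Let $S$ swap two modes, and let $U$ be the balanced beam splitter with
\[
U(\Pi_{z+v}\otimes\Pi_{z-v})U^\dagger=\Pi_{\sqrt2z}\otimes\Pi_{\sqrt2v},\qquad
USU^\dagger=1\otimes\Pi_0 .
\]
The trace-class operator $A_z=2\Tr_1[U(\rho\otimes\rho)U^\dagger(\Pi_{\sqrt2z}\otimes1)]$ satisfies $w_{A_z}(\sqrt2v)=G_z(v)$. The product $\Pi_0\Pi_\zeta$ is the displacement operator with Weyl symbol $\zeta'\mapsto e^{2i\zeta\wedge\zeta'}$. Since $G_z$ is integrable,
\[
w_{(\rho\otimes\rho)S}(z+v,z-v)=2\Tr(A_z\Pi_0\Pi_{\sqrt2v})
=2\int w_{A_z}(\zeta')\,e^{2\sqrt2\,i\,v\wedge\zeta'}\dd\lambda(\zeta')=\widehat G_z(v).
\]
Consequently,
\[
G_z(v)-\widehat G_z(v)=w_\Delta(z+v,z-v),\qquad\Delta=(\rho\otimes\rho)(1-S).
\]
The two factors of $\Delta$ are positive and commute, so $\Delta\ge0$. Its trace is $\epsilon$. By Moyal's identity, the first integral in Eq.~\eqref{defects} equals $\Tr\Delta^2\le\epsilon^2$.

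Now set $v=0$. Since $\Delta S=-\Delta$, we obtain $g(z)-w(z)^2=2w_{\Delta_1}(\sqrt2z)$, where $\Delta_1=\Tr_2(U\Delta U^\dagger)$ is positive with trace $\epsilon$. The second integral in Eq.~\eqref{defects} therefore equals $2\Tr\Delta_1^2\le2\epsilon^2$.

\subsection{Uncertainty at a fixed midpoint}

Where $g(z)>0$, define
\[
t(z)=\frac43\,\frac{\|G_z\|_2^2}{g(z)} .
\]
Points with $g(z)=0$ contribute nothing to the integrals involving $t$. Equation~\eqref{basic} gives $\int gt\dd\lambda=\frac43\mu^2$. It also shows that the integral of $G_z\ln G_z$ over $z$ and $v$ equals $-2\delta$. Applying Jensen's inequality to the probability density $G_z/g(z)$, we get
\begin{equation}
\ln\frac43-2\delta\le\int g\ln t\dd\lambda .
\label{jensen}
\end{equation}

The function $G_z$ is even, so $\widehat G_z$ is real. H\"older's inequality and Eq.~\eqref{HY} give
\[
\langle G_z,\widehat G_z\rangle\le(3/4)^{1/3}\|G_z\|_{3/2}^2
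\le(3/4)^{1/3}\|G_z\|_1^{2/3}\|G_z\|_2^{4/3}=\frac34\,gt\,(g/t)^{1/3}.
\]
By unitarity, $\frac12\|G_z-\widehat G_z\|_2^2=\frac34gt-\langle G_z,\widehat G_z\rangle$. The first bound in Eq.~\eqref{defects} now yields
\begin{equation}
\int gt\,\big[1-(g/t)^{1/3}\big]_+\dd\lambda\le\frac23\,\epsilon^2 .
\label{tg}
\end{equation}

\subsection{From midpoints to the entropy}

We replace $t$ by $g$ in Eq.~\eqref{jensen}, and then $g$ by $w^2$. To control the errors, we cut off the logarithm at $\frac16$. Define
\[
F(u)=\ln u-\frac u{14},\qquad L=-F(1/6)=\ln6+\frac1{84},\qquad
\Theta(u)=u\,[F(u)+L]_+\quad(0\le u\le4).
\]
The function $F$ increases on $(0,14]$.

\emph{From $t$ to $g$.} Let $g_*=\max(g,\frac16)$. If $t\le g_*$, then $F(t)\le F(g_*)$. If $t>g_*$, then
\[
F(t)-F(g_*)\le\ln\frac t{g_*}\le3\Big(\frac t{g_*}\Big)^{1/3}\Big[1-\Big(\frac{g_*}t\Big)^{1/3}\Big]
\le18\,t\,\big[1-(g/t)^{1/3}\big].
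\]
Also $gF(g_*)=\Theta(g)-Lg$ and $\frac1{14}\int gt\dd\lambda\le\frac2{21}$. Equations~\eqref{jensen} and~\eqref{tg} therefore give
\begin{equation}
\ln\frac43-2\delta\le\int\Theta(g)\dd\lambda-L+\frac2{21}+12\epsilon^2 .
\label{s1}
\end{equation}

\emph{From $g$ to $w^2$.} The function $\Theta$ vanishes on $[0,\frac16]$. On $(\frac16,4]$ it satisfies
\[
\Theta''(u)=\frac1u-\frac17>0,\qquad0\le\Theta'(u)\le1+\ln(6u).
\]
It is thus convex on $[0,4]$, and we take $\Theta'(\frac16)=0$ as a subgradient. Since $(1+\ln r)^2\le4r/e$ for $r\ge1$, we have $\Theta'(u)^2\le24u/e$, and so $\int\Theta'(g)^2\dd\lambda\le24/e$.

Convexity gives $\Theta(g)\le\Theta(w^2)+\Theta'(g)(g-w^2)$. By the Cauchy--Schwarz inequality and the second bound in Eq.~\eqref{defects},
\begin{equation}
\int\Theta(g)\dd\lambda\le\int\Theta(w^2)\dd\lambda+\sqrt{48/e}\;\epsilon .
\label{s2}
\end{equation}

\emph{From $w^2$ to the entropy.} The function $2w\ln w-\frac1{14}w^3+\frac53\ln w$ is concave for $w>0$. Indeed, $w^2$ times its second derivative is
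\[
2w-\frac37w^3-\frac53\le\frac{4\sqrt{14}}9-\frac53<0 .
\]
Bounding this function by its tangent at $w=1$, we obtain
\[
w\,\big(F(w^2)+L\big)\le-\frac53\ln w+c\,(w-1)+L-\frac1{14},\qquad c=L+\frac{145}{42}>5.25 .
\]
The right-hand side has minimum $\frac53\ln\frac{3c}5-\frac{13}7>0$, so it also bounds the positive part of the left-hand side. Multiplying by $w$ and integrating with Eq.~\eqref{basic} gives
\begin{equation}
\int\Theta(w^2)\dd\lambda\le\frac53\,\delta-c\,\epsilon+L-\frac1{14}.
\label{s3}
\end{equation}

Combining Eqs.~\eqref{s1}--\eqref{s3}, we find
\[
\frac{11}3\,\delta\ge\ln\frac43-\frac1{42}+\big(c-\sqrt{48/e}-12\epsilon\big)\,\epsilon .
\]
The last term is non-negative, because $c>5.25$, $\sqrt{48/e}<4.21$ and $12\epsilon\le1$. Hence $\delta\ge\frac3{11}(\ln\frac43-\frac1{42})>0.0719>\frac1{14}$, which is Eq.~\eqref{lower}.

\section{Wigner--R\'enyi entropies and many modes}
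\label{D}

Let $\rho=\sum_i|\phi_i\rangle\langle\phi_i|$ be an $n$-mode Wigner-positive state with symbol $w$. Expectations refer to $W_\rho$. Let $x$ be the position of the first mode, with density $P$ and distribution function $C$. Put $r(x)=\E[w\,|\,x]$, so that $\E r=\mu$.

\subsection{The tails of one quadrature}

Regard $\phi_i(x)$ as a vector in the Hilbert space of the other modes, whose phase-space variables we call $\zeta$. Define
\[
K(x,y)=\sum_i|\phi_i(x+y)\rangle\langle\phi_i(x-y)| ,
\]
which is a number when $n=1$. Let $\|\cdot\|$ denote the Hilbert--Schmidt norm. The Cauchy--Schwarz inequality gives $\|K(x,y)\|\le\sqrt{P(x+y)P(x-y)}$.

Fourier inversion in the first momentum gives, almost everywhere,
\[
w_{K(x,y)}(\zeta)=\frac1{2\pi}\int w(x,p,\zeta)\,e^{2ipy}\dd p .
\]
The same identity at $y=0$ is the marginal property of the integrable function $w$. Since $w\ge0$, we get $|w_{K(x,y)}|\le w_{K(x,0)}$. By Moyal's identity,
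\[
\|K(x,y)\|\le\|K(x,0)\|\le\Tr K(x,0)=P(x).
\]
Plancherel's theorem and these two bounds on $\|K\|$ yield
\[
P(x)\,r(x)=2\int\|K(x,y)\|^2\dd y\le4P(x)\int_0^\infty\sqrt{P(x+y)P(x-y)}\dd y
\le4P(x)\sqrt{C(x)\,(1-C(x))}.
\]
The random variable $C(x)$ is uniform on $[0,1]$. Therefore $T=r/\mu$ has mean one and satisfies
\begin{equation}
\Pr(T\le t)\ge\Pr\Big(\min(C,1-C)\le\frac{\mu^2t^2}{16}\Big)=\frac{\mu^2t^2}8\qquad(0\le t\le1).
\label{tail}
\end{equation}

\subsection{The entropy bound}

Let $a=\alpha-1\in[0,1)$ and $\varphi(t)=t-1-(t^a-1)/a$, read as $t-1-\ln t$ when $a=0$. This function is non-negative, decreases on $(0,1]$, and vanishes at $t=1$. For $a>0$, Jensen's inequality conditioned on $x$ and the bound $\ln u\le u-1$ give
\[
h_\alpha(W_\rho)-n\ln(2\pi)=-\frac1a\ln\E w^a\ge-\ln\mu-\frac1a\ln\E T^a\ge-\ln\mu+\E\varphi(T).
\]
For $a=0$, the same conclusion follows from $-\E\ln w\ge-\E\ln r$. By Eq.~\eqref{tail},
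\[
\E\varphi(T)\ge\int_0^1\big(-\varphi'(t)\big)\Pr(T\le t)\dd t
\ge\frac{\mu^2}8\int_0^1(t^{a-1}-1)\,t^2\dd t=\frac{(1-a)\,\mu^2}{24\,(a+2)} .
\]
This proves Eq.~\eqref{renyi}. For $n=\alpha=1$ and $\mu\le0.744$, we have $-\ln\mu+\mu^2/48>0.3072>\ln(e/2)$, and hence $h(W_\rho)>1+\ln\pi$.

\end{document}
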